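\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\TV}{\operatorname{TV}}
\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Example}{Example}

\begin{document}

\begin{center}
{\bf\Large Statistical Laws of Chaos\\[2mm] in General Fractional Dynamics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kicked equations with general fractional derivatives reduce exactly to general
nonlocal maps, in which every value depends on the whole past. In this paper,
the long-time behavior of these maps is determined in a chaotic regime. The kick
is the sum of a linear damping and a strong periodic piecewise expanding force.
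The kernels include the completely monotone Sonin kernels whose integrals grow at
least as a power, and the Luchko kernels of order two built from them. It is
proved that almost all initial values lead to the same stationary statistics and
to the same positive Lyapunov exponent. Rates of relaxation and of decay of
correlations are derived from the kernel, and central limit theorems are proved.
For the Caputo derivative of order $0<\alpha<1$, the rates are
$n^{-\alpha}\log n$ and $n^{-1-\alpha}\log n$, and neither exponent can be
improved. In this case, the central limit theorem for solutions holds for all
observables if and only if $\alpha>1/2$.
\end{abstract}

\section{Introduction}

General fractional dynamics deals with systems whose non-locality in time is
given by an operator kernel of general form, and it looks for statements that
are valid for whole classes of kernels \cite{Tarasov}. It rests on the general
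fractional calculus of Kochubei \cite{Kochubei} and Luchko \cite{Luchko}, where
integrals and derivatives are built from Sonin pairs of kernels.

Discrete time enters this theory through periodic kicks. Tarasov and Zaslavsky
\cite{TZ} reduced kicked equations with power-law kernels to maps with memory.
The main result of Tarasov \cite{Tarasov} extends this reduction to Sonin and
Luchko kernels: at the times of the kicks, the solution satisfies a general
nonlocal map exactly. This result is a recursion, and it does not say what the
solution does at large times. The study of the regular and chaotic behavior of
these maps is proposed in \cite{Tarasov} as a further task.

Let us note what is known about this task. Equations for asymptotic cycles were
derived by Edelman \cite{EdCycles} and by Edelman and Helman \cite{EH}. The
stability of fixed points and two-cycles is studied in \cite{EdStab,BG,CB}, and
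bifurcation points are calculated in \cite{EHS}; see also the review
\cite{EdReview}. The chaotic regime has been explored mainly by computation, for
example of Lyapunov exponents \cite{WB}. Its quantitative description is named as
an open problem in \cite{EdCycles}, and a related question is raised in
\cite{BG}.

The closest rigorous results concern other kinds of memory. G\'ora, Boyarsky, Li
and Proppe \cite{Gora1} and G\'ora, Boyarsky and Li \cite{Gora2} constructed
absolutely continuous and Sinai--Ruelle--Bowen measures for tent maps that
remember one previous value. Doukhan and Wintenberger \cite{DW} proved limit
theorems for recursions with infinite memory that are contracting and are driven
by independent noise. The maps considered here have infinite memory, are
expanding and may be discontinuous, and only the initial value is random. We know
of no earlier proof of a physical measure or of statistical limit laws for a
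deterministic chaotic fractional map, even with a power-law kernel.

In this paper, the exact recursion of \cite{Tarasov} is completed by a
statistical description of its solutions for strong expanding kicks. The kernel
determines two exponents $0<\beta\le\alpha$ (Theorem~\ref{T1}). The main results
are the following.
\begin{itemize}
\item[1)] There is a unique stationary process that gives the time averages for
almost every initial value. Distributions approach it at the rate
$n^{-\beta}\log n$ (Theorem~\ref{T3}).
\item[2)] Its correlations decay at the rate $n^{-1-\alpha}\log n$, and it obeys
the central limit theorem. The solutions themselves obey this theorem if
$\beta>1/2$ (Theorem~\ref{T4}).
\item[3)] Both exponents and the threshold $1/2$ are sharp for power-law kernels
of order less than one (Theorem~\ref{T5}).
\end{itemize}
The memory is not assumed to be weak.

The proofs use several known ideas: the variation estimate of Lasota and Yorke
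\cite{LY}, coupling of standard pairs \cite{Young,CD}, renewal inequalities for
chains with infinite memory \cite{BFG}, and martingale projections
\cite{Hannan}. The new element is the coupling in Theorem~\ref{T2}. The large
part of the difference between two memories is absorbed by integer shifts, and
the rest is controlled by the inverse kernel.

\section{Equations of General Nonlocal Maps with Expanding Kicks}

Let $(\mu,\nu)$ be a Sonin pair, that is, $\int_0^t\mu(t-\tau)\nu(\tau)d\tau=1$
for $t>0$. For the order $m=1$ put $M=\mu$, and for $m=2$ put
$M(t)=\int_0^t\mu(\tau)d\tau$. The kicked equation of the Caputo type is
\[
\int_0^t\nu(t-\tau)X^{(m)}(\tau)\,d\tau
=\lambda\,{\cal G}(X(t))\sum_{k\ge1}\delta\big((t+\epsilon)/T-k\big),
\qquad \epsilon\to0+ .
\]
By \cite[Theorems 2 and 12]{Tarasov}, the values $X_n$ just before the kicks
satisfy
\[
X_n=\sum_{j<m}X^{(j)}(0)\frac{(Tn)^j}{j!}
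+\lambda T\sum_{k=1}^{n-1}M(T(n-k))\,{\cal G}(X_k).
\]
Assume $M(T)\ne0$, and put $x_n=X_{n+1}$, $u_j=M(T(j+1))/M(T)$ and
$F=\lambda TM(T){\cal G}$. Then the general nonlocal map is
\be\label{map}
x_n=x_0+vn+\sum_{k=0}^{n-1}u_{n-1-k}F(x_k),
\ee
where $v=0$ for $m=1$ and $v=TX'(0)$ for $m=2$. The number $v$ is fixed below.
We consider the kicks
\be\label{kick}
F(x)=-cx+\kappa g(x),\qquad c>0,\quad\kappa>0 .
\ee

\begin{Definition}
A bounded function $g$ of period one is called expanding if there is a finite set
of break points modulo one, containing $0$, with the following property. On each
open interval between consecutive break points, called a cell, $g$ has a $C^2$
extension to the closure, and $|g'|\ge1$.
\end{Definition}

Throughout the paper, $g$ is expanding. Let $U(z)=\sum u_jz^j$, and define
\[
A(z)=\frac1{U(z)}+cz=\sum_{j\ge0}a_jz^j,\qquad
Q(z)=\frac1{A(z)}=\sum_{j\ge0}q_jz^j ,
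\]
so that $a_0=q_0=1$. Let $r_j$ and $y_j$ be the coefficients of $Q/((1-z)U)$ and
$vzQ/((1-z)^2U)$. Solving the linear part of \eqref{map} by generating functions,
we get the equivalent equation
\be\label{res}
x_n=r_nx_0+y_n+\kappa\sum_{k=0}^{n-1}q_{n-1-k}\,g(x_k).
\ee

\begin{Definition}
The map \eqref{map}, \eqref{kick} is admissible with exponents
$0<\beta\le\alpha$ if $a_j,q_j=O(j^{-1-\alpha})$ and $r_j,y_j=O(j^{-\beta})$.
\end{Definition}

Admissibility does not involve $\kappa$ or $g$. We write $*$ for the convolution
of sequences indexed by $j\ge0$, and
\[
\omega_j=(j+1)^{-1-\alpha},\qquad \ell_s(j)=(j+1)^{-s}\log(j+2).
\]
The following estimates are standard.

\begin{Lemma}\label{L1}
(i) If $0<s\le1+\alpha$ and $\zeta_j=(j+1)^{-s}$, then
\[
\omega*\zeta\le C\zeta,\qquad \ell_{1+\alpha}*\ell_s\le C\ell_s,\qquad
\sum_{k\le n}\min(\zeta_k,2^{k-n})\le C\ell_s(n).
\]
(ii) Let $\xi=\omega$ or $\xi=\ell_{1+\alpha}$. If $\|W\|_1\le1/2$ and
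$|W_j|\le B\xi_j$, then $\sum_{k\ge1}|W|^{*k}\le CB\xi$.
\end{Lemma}

\begin{proof}
For (i), split each sum in the middle. For the convolutions use
$\omega_j/\zeta_j\le\omega_i/\zeta_i$ for $i\le j$. For the last sum use
$\sum_{i\ge0}\min(\delta,2^{-i})\le C\delta\log(2+1/\delta)$. For (ii), each term
of $|W|^{*k}_j$ contains an index between $j/k$ and $j$. Therefore
$|W|^{*k}_j\le k^{2+\alpha}2^{1-k}B\xi_j$.
\end{proof}

Let us show that a wide class of kernels is admissible.

\begin{Theorem}\label{T1}
Let $\mu$ be a completely monotone Sonin kernel such that
$\int_0^t\mu\ge c_0t^\beta$ for $t\ge1$, where $c_0>0$ and $0<\beta\le1$. Let
$m\in\{1,2\}$ and $0<c<1/U(-1)$. Then the map is admissible with the exponents
$\beta$ and $\alpha=m-1+\beta$. The value $c=1$ is always allowed.
\end{Theorem}

\begin{proof}
Put $V(z)=(1-z)^{m-1}U(z)=\sum\mu_jz^j$. Then $M(T)\mu_j$ equals $\mu(T(j+1))$
for $m=1$, and $\int_{Tj}^{T(j+1)}\mu$ for $m=2$. By Bernstein's theorem,
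$\mu_j=\int t^jd\sigma(t)$ for a probability measure $\sigma$ on $(0,1]$. It is
not concentrated at $1$, since a Sonin kernel is not constant. The formula
$V(z)=\int(1-tz)^{-1}d\sigma$ defines $U$ on the closed unit disk without the
point $1$, and it gives $0<U(-1)<1$.

We use the following known fact \cite{Kaluza,LiLiu}: for such a moment sequence,
$1/V(z)=1-\sum_{j\ge1}p_jz^j$ with a completely monotone sequence
$(p_j)_{j\ge1}$. Since $\sum\mu_j=\infty$, we have $\sum p_j=1$. The numbers
$\nu_j=\sum_{i>j}p_i$ are the coefficients of $1/((1-z)V)$. They are
non-increasing and satisfy $(\nu*\mu)_j=1$. Hence
\[
\nu_j\le(\mu_0+\dots+\mu_j)^{-1}=O(j^{-\beta}).
\]
Monotonicity and convexity of $p_j$ now give $p_j=O(j^{-1-\beta})$ and
$p_j-p_{j+1}=O(j^{-2-\beta})$. Thus $a_j=O(j^{-1-\alpha})$.

Let us show that $A$ has no zeros in the closed unit disk. We have $A(0)=1$ and
$A(1)=c$. At the other points, $A=(1+czU)/U$ and
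\[
zU(z)=\int\frac{d\sigma(t)}{\Psi_t(z)},\qquad
\Psi_t(z)=\begin{cases}z^{-1}-t,& m=1,\\ z^{-1}+tz-1-t,& m=2.\end{cases}
\]
If $\operatorname{Im}z>0$, then $\operatorname{Im}\Psi_t(z)\le0$, strictly for
$t<1$. So $zU(z)$ is not real when $z$ is not real. On $(0,1)$ it is positive.
On $[-1,0)$ we have $\Psi_t(z)\le\Psi_t(-1)<0$, so $zU(z)\ge-U(-1)$. In all
cases $1+czU\neq0$.

By Wiener's lemma, $q$ is summable. Choose a Taylor polynomial $Q_0$ of $Q$ such
that the coefficients of $W=1-AQ_0$ have norm at most $1/2$. Then
$Q=Q_0\sum_{k\ge0}W^k$, and Lemma~\ref{L1}(ii) gives $q_j=O(j^{-1-\alpha})$.
Finally, $r$ and $y$ are convolutions of $q$ with sequences that are
$O(j^{-\beta})$, so Lemma~\ref{L1}(i) applies.
\end{proof}

For $m=1$, the range $0<c<1/U(-1)$ is the stability interval of the linear map
found in \cite{EdStab}.

\section{To Statistical Description of Nonlocal Maps}

From now on, the map is admissible and $\kappa\ge\kappa_0$, where $\kappa_0$ is
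large and depends only on $u$, $c$, $g$, $\alpha$ and $\beta$. Constants $C$ do
not depend on $\kappa$ or on time, and constants $C_\kappa$ may depend on
$\kappa$. We write $\theta_n$ for the fractional part of $x_n$.

\subsection{States and Their Pieces}

Put $C_1=\sup|q_j|\,\sup|g'|$ and $C_0=\max(4C_1,\sup|r_j|)$.

\begin{Definition}
A state $(I,H)$ consists of an open interval $I$ that contains no integer, and of
functions $H_j\in C^2(I)$, $j\ge1$, with $|H_j'|,|H_j''|\le C_0$. Its trajectory
is the random sequence
\be\label{state}
x_n=H_n(x_0)+\kappa\sum_{k<n}q_{n-1-k}\,g(x_k),\qquad n\ge1,
\ee
where $x_0$ is uniformly distributed on $I$.
\end{Definition}

Equation \eqref{res} corresponds to $H_j(x)=r_jx+y_j$.

A \emph{piece} of generation $n$ is an open interval $P\subset I$ of initial
values such that each of $x_0,\dots,x_{n-1}$ stays in one cell on $P$, and $x_n$
maps $P$ diffeomorphically onto an interval $I_P$ that contains no integer. Let
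$\mathsf m_P$ be the probability measure on $P$ under which $x_n$ is uniform on
$I_P$. Put $Z(P)=1/|I_P|$, and call $P$ \emph{full} if $|I_P|=1$. The
contribution of the past to the future values is the function of $x_n\in I_P$
given by
\[
H^P_j(x_n)=H_{n+j}(x_0)+\kappa\sum_{k<n}q_{n+j-1-k}\,g(x_k).
\]
Thus $x_{n+1}=f_P(x_n)$, where $f_P=H_1^P+\kappa g$.

\begin{Lemma}\label{L2}
The pair $(I_P,H^P)$ is a state. On each cell, $\kappa/2\le|f_P'|\le C\kappa$ and
$|f_P''|\le C\kappa$. On $P$, we have $|dx_k/dx_n|\le(2/\kappa)^{n-k}$ for
$k\le n$.
\end{Lemma}

\begin{proof}
We use induction on $n$. The bounds for $f_P$ follow from those for $H_1^P$, and
the last bound follows by the chain rule. For a piece of the next generation
inside $P$, the new functions are $(H^P_{j+1}+\kappa q_jg)\circ f_P^{-1}$. Their
first derivatives are at most $2(C_0+\kappa C_1)/\kappa\le C_0$. Their second
derivatives are at most $C/\kappa\le C_0$.
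\end{proof}

Along a trajectory, the slopes $\eta_j^{(n)}=(H_j^{P})'(x_n)$ satisfy
\be\label{slope}
\eta_j^{(n+1)}=\frac{\kappa^{-1}\eta^{(n)}_{j+1}+q_jg'(x_n)}
{\kappa^{-1}\eta_1^{(n)}+g'(x_n)} .
\ee
The denominator has modulus at least $1/2$. For two trajectories $x_n$ and
$\tilde x_n$, put $\Lambda_n=\sup_j|\eta_j^{(n)}-\tilde\eta_j^{(n)}|\le2C_0$. If
$\theta_n$ and $\tilde\theta_n$ lie in the same cell, then \eqref{slope} gives
\be\label{Lam}
\Lambda_{n+1}\le C\big(\Lambda_n/\kappa+|\theta_n-\tilde\theta_n|\big).
\ee

Let us describe a random refinement of a piece $P$ of generation $n$. For a cell
$J$, let $\rho_J$ be the density of $x_{n+1}$ under the restriction of
$\mathsf m_P$ to $\{x_n\in J\}$. It equals $Z(P)/|f_P'\circ f_P^{-1}|$ on
$f_P(J\cap I_P)$, and zero elsewhere. By Lemma~\ref{L2},
\be\label{tv}
\sup\rho_J+\TV(\rho_J)\le CZ(P)/\kappa ,
\ee
where $\TV$ is the total variation on $\mathbb R$.

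Let $\rho$ be a piecewise continuous function with $0\le\rho\le\rho_J$, which
takes the smaller one-sided limit at its jumps. To \emph{sample from} $\rho$,
choose a point $(x,\xi)$ uniformly under its graph, and take the component of
$\{\rho>\xi\}\setminus\mathbb Z$ that contains $x$. This interval is the image of
a piece of generation $n+1$ on which $x_n\in J$. Given $\xi$ and the interval,
$x$ is uniform on it. An interval $I'$ receives the weight $|I'|\,d\xi$. Each
component of $\{\rho>\xi\}$ yields at most two intervals of length less than one,
and the number of components has integral $\TV(\rho)/2$ over $\xi$. Hence the
integral of $Z$ over the pieces that are not full is at most $\TV(\rho)$.

At each step, we shall write every $\rho_J$ as a sum of at most two non-negative
functions that satisfy \eqref{tv}. We choose one of all these functions with
probability equal to its integral, and sample from it. This gives random nested
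pieces $I=P_0\supset P_1\supset\cdots$. Let $\cF_n$ describe the first $n$ steps,
and put $Z_n=Z(P_n)$. Then
\be\label{growth}
\E(\mathsf m_{P_{n+1}}|\cF_n)=\mathsf m_{P_n},\qquad
\E(Z_{n+1};\,P_{n+1}\text{ not full}\,|\cF_n)\le CZ_n/\kappa\le Z_n/4 .
\ee
In particular, $\E(Z_{n+1}|\cF_n)\le1+Z_n/4$, and therefore
\be\label{Zb}
\E(Z_n|\cF_k)\le2Z_k\qquad(n\ge k).
\ee
The pieces shrink to a point $x_0$. By \eqref{growth} and bounded convergence,
its conditional law given $\cF_n$ is $\mathsf m_{P_n}$. So we have constructed
the trajectory of $(I,H)$. Given $\cF_n$, the sequence $(x_{n+j})_{j\ge0}$ is the
trajectory of the state $(I_{P_n},H^{P_n})$.

\subsection{Coupling of Two Trajectories}

Put $\varrho(x,\tilde x)=|x-\tilde x|$ if the two points coincide or lie in the
same cell, and $\varrho(x,\tilde x)=1$ otherwise.

\begin{Theorem}\label{T2}
Let $s\in\{\beta,1+\alpha\}$ and $L\ge1$. Let two states satisfy
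\[
|H_j(x)-\tilde H_j(\tilde x)|\le L\kappa\,(j+1)^{-s}
\qquad(j\ge1,\ x\in I,\ \tilde x\in\tilde I),
\]
and put $Y=1/|I|+1/|\tilde I|$. Then their trajectories can be defined on one
probability space so that
\[
\E\varrho(\theta_n,\tilde\theta_n)\le CLY^{1/2}\ell_s(n),\qquad
\E\varrho(x_n,\tilde x_n)\le C\kappa LY^{1/2}\ell_s(n).
\]
Neither $C$ nor $\kappa_0$ depends on $L$ or on the states.
\end{Theorem}

\begin{proof}
(A) \emph{Construction.} Put $\zeta_j=(j+1)^{-s}$. Let $h_j$ be the difference
$\tilde H_j-H_j$ evaluated at the midpoints of the two intervals, and let
$\varepsilon_j=\tilde H_j(\tilde x_0)-H_j(x_0)-h_j$. Then
\[
|h_j|\le L\kappa\zeta_j,\qquad|\varepsilon_j|\le\min(C_0,2L\kappa\zeta_j).
\]
We construct the pieces $P_n,\tilde P_n$ together with numbers $w_n$ and
$b_n\in\{0,1\}$, which are determined at the step from $n$ to $n+1$. The integer
$N_n=\lfloor\tilde x_n\rfloor-\lfloor x_n\rfloor$ is constant on
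$P_n\times\tilde P_n$. Call the time $n$ \emph{aligned} if both pieces are full,
or if $n\ge1$ and $b_{n-1}=0$. At aligned times, the construction will give
$I_{\tilde P_n}=I_{P_n}+N_n$. Put
\[
t_{n+1}=h_{n+1}+\kappa\sum_{k<n}q_{n-k}w_k ,
\]
and let $N^*$ be an integer nearest to $t_{n+1}$.

At an aligned time, define
\[
\rho_J^*(x)=\min\big(\rho_J(x),\ \tilde\rho_{J+N_n}(x+N^*)\big).
\]
With probability $\sum_J\int\rho_J^*$, sample one interval from these functions.
Use it for $P_{n+1}$, use its translate by $N^*$ for $\tilde P_{n+1}$, and put
$b_n=0$. With the remaining probability, sample the two pieces independently
from the two sets of remainders, and put $b_n=1$. At a time that is not aligned,
sample independently from the $\rho_J$ and the $\tilde\rho_J$, and put $b_n=1$.
In all cases put
\[
w_n=b_n(N_{n+1}-t_{n+1})/\kappa .
\]
Since $Z_n=\tilde Z_n$ at aligned times, the minima and the remainders satisfy
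\eqref{tv}. Hence \eqref{growth} and \eqref{Zb} hold for both trajectories, with
respect to the joint filtration $\cF_n$.

(B) \emph{Difference of the trajectories.} Take arbitrary points of $P_n$ and
$\tilde P_n$, and put
\[
d_k=\tilde\theta_k-\theta_k,\qquad\Delta_k=g(\tilde x_k)-g(x_k),\qquad
e_{k+1}=N_{k+1}-t_{k+1}-\kappa w_k .
\]
If $b_k=1$, then $e_{k+1}=0$. Otherwise, $|e_{k+1}|\le\min(1/2,|t_{k+1}|)$.
Subtracting the two equations \eqref{state}, we get
$\kappa\,(q*(\Delta-w))_k=d_{k+1}+e_{k+1}-\varepsilon_{k+1}$ for $k<n$. Since $a$
is the convolution inverse of $q$,
\be\label{inv}
\Delta_k-w_k=\frac1\kappa\sum_{i\le k}a_{k-i}\,(d_{i+1}+e_{i+1}-\varepsilon_{i+1}).
\ee
The right side and $\Delta_k$ are bounded, so $|w_k|\le Cb_k$. Define
\[
\hat\omega_j=\min(\omega_j,1/\kappa),\qquad
D_k=L\zeta_k+\sum_{i<k}\hat\omega_{k-i}b_i .
\]
The variable $D_k$ is $\cF_k$-measurable. Subadditivity of $\min(1,\cdot)$ gives
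\be\label{tD}
\min(1,|t_{k+1}|)+|e_{k+1}|+|\varepsilon_{k+1}|\le C\kappa D_k .
\ee
The sequence $\omega*\hat\omega$ is bounded both by $C\omega$ and by $C/\kappa$.
Hence $\omega*\hat\omega\le C\hat\omega$ and $\omega*D\le CD$. Now \eqref{inv}
gives
\be\label{Dw}
|\Delta_k-w_k|\le C\kappa^{-1}(\omega*|d|)_{k+1}+CD_k .
\ee
If $b_k=0$, then $w_k=0$, and $\theta_k,\tilde\theta_k$ lie in one cell, so that
$|d_k|\le|\Delta_k|$. Therefore, for all $k<n$,
\be\label{dk}
|d_k|\le b_k+C\kappa^{-1}(\omega*|d|)_{k+1}+CD_k .
\ee

(C) \emph{Probability of a failure.} Let $n$ be aligned. Let us prove that
\be\label{fail}
\Prob(b_n=1|\cF_n)\le CZ_nD_n .
\ee
Fix $x\in I_{P_n}$, and take the two points for which $x_n=x$ and
$\tilde x_n=x+N_n$. Then $d_n=\Delta_n=0$. Put $S=(\omega*|d|)_n$. Multiply
\eqref{dk} by $\omega_{n-k}$ and sum over $k<n$. Using $\omega*\omega\le C\omega$
and $\omega\le\kappa\hat\omega$, we get $S\le\kappa D_n+CS/\kappa+CD_n$. Thus
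$S\le C\kappa D_n$. The same summation in \eqref{Dw} then gives
\[
\sum_{k<n}\omega_{n-k}|\Delta_k-w_k|\le CD_n .
\]
Put $f=f_{P_n}$ and $\tilde f(x)=f_{\tilde P_n}(x+N_n)-N^*$. Then
\[
\tilde f(x)-f(x)=t_{n+1}-N^*+\varepsilon_{n+1}
+\kappa\sum_{k<n}q_{n-k}(\Delta_k-w_k),
\]
so $|\tilde f-f|\le C\kappa D_n$. By \eqref{Lam} and $\Lambda_{k+1}\le2C_0$, we
have $\Lambda_{k+1}\le C(\Lambda_k/\kappa+|d_k|+b_k)$ for all $k<n$. Iteration
gives
\[
|\tilde f'-f'|\le\Lambda_n\le
C\Big(\omega_n+S+\sum_{k<n}\omega_{n-k}b_k\Big)\le C\kappa D_n .
\]

Consider $f$ and $\tilde f$ on one cell. The symmetric difference of their images
has length at most $C\kappa D_n$, and both densities are at most $2Z_n/\kappa$.
At a point of both images, the two preimages differ by at most $CD_n$. The two
derivatives at these preimages differ by at most $C\kappa D_n$, so the densities
differ by at most $CZ_nD_n/\kappa$. The images have length at most $C\kappa$.
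Hence the $L^1$ distance between the densities is at most $CZ_nD_n$. Summation
over the finitely many cells proves \eqref{fail}.

(D) \emph{Renewal inequality.} Put $Y_n=Z_n+\tilde Z_n$. By \eqref{growth},
\[
\E(Y_{n+1};\ \text{not both pieces are full}\,|\cF_n)\le Y_n/2 .
\]
Given $\cF_k$, the probability that none of the times $k+1,\dots,n$ is aligned is
therefore at most $2^{k-n}Y_k$. In particular, the probability that none of
$0,\dots,n$ is aligned is at most $\min(1,2^{-n}Y)\le CY^{1/2}\ell_s(n)$.

If $b_n=1$ and there is a last aligned time $k\le n$, then $b_k=1$. Put
$\bar b_n=\E b_n$. Using \eqref{fail}, we obtain
\[
\bar b_n\le CY^{1/2}\ell_s(n)
+C\sum_{k\le n}\E\big(Z_k\min(D_k,2^{k-n});\ k\text{ aligned}\big).
\]
If $b_i=1$ and $k>i$ is aligned, then both pieces are full at some time in
$(i,k]$. Applying \eqref{Zb} at the first such time gives
$\E(b_iZ_k;\,k\text{ aligned})\le2\bar b_i$. In the same way,
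$\E(Z_k;\,k\text{ aligned})\le2$. Subadditivity of the minimum and
Lemma~\ref{L1}(i) now yield
\[
\bar b_n\le CLY^{1/2}\ell_s(n)+\sum_{i<n}W_{n-i}\bar b_i,\qquad
W_j=C\sum_{k=1}^j\min(\hat\omega_k,2^{k-j}).
\]
Here $W_j\le C\min(\ell_{1+\alpha}(j),\kappa^{-1}\log\kappa)$. By dominated
convergence, $\|W\|_1\le1/2$ for large $\kappa$. Both parts of Lemma~\ref{L1}
then give
\be\label{bb}
\bar b_n+\E D_n\le CLY^{1/2}\ell_s(n).
\ee

(E) \emph{End of the proof.} For the coupled trajectories, \eqref{dk} holds for
all $k$. For $\delta>0$, the number
$\Gamma=\sup_k\E|d_k|/(\ell_s(k)+\delta)$ is finite. By \eqref{dk}, \eqref{bb}
and Lemma~\ref{L1}, we have $\Gamma\le CLY^{1/2}+C\Gamma/\kappa$. Letting
$\delta\to0$, we get $\E|d_k|\le CLY^{1/2}\ell_s(k)$. It remains to note that
\[
\varrho(\theta_n,\tilde\theta_n)\le b_n+|d_n|,\qquad
\varrho(x_n,\tilde x_n)\le\varrho(\theta_n,\tilde\theta_n)+{\bf1}_{N_n\ne0},
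\]
and that ${\bf1}_{N_n\neq0}\le b_{n-1}+C\kappa D_{n-1}$ for $n\ge1$ by
\eqref{tD}. For $n=0$, the assertion is trivial.
\end{proof}

\section{Stationary State and Limit Theorems}

\begin{Definition}
An observable is a bounded function $\Phi$ of finitely many real variables that
is Lipschitz in each variable, uniformly, with respect to $\varrho$. We write
$\Phi_n=\Phi(x_n,\dots,x_{n+l})$.
\end{Definition}

By \eqref{res}, the solutions with initial values in a bounded set are uniformly
bounded. So $x$ and $F(x)$ may be treated as observables. Constants below may
depend on the observables, on $v$, and on the initial distribution.

\begin{Theorem}\label{T3}
Let the map \eqref{map}, \eqref{kick} be admissible, and let
$\kappa\ge\kappa_0$. There is a bounded stationary process
$(x_n^*)_{n\in\mathbb Z}$, whose law does not depend on $x_0$ or $v$, such that
$x_0^*$ has a bounded density and
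\be\label{stat}
x_n^*=\kappa\sum_{k<n}q_{n-1-k}\,g(x_k^*).
\ee
With $\langle\Phi\rangle=\E\Phi(x_0^*,\dots,x_l^*)$, the following statements
hold for every observable $\Phi$.

(a) For Lebesgue almost every $x_0\in\mathbb R$,
$\ N^{-1}\sum_{n<N}\Phi_n\to\langle\Phi\rangle$.

(b) If $x_0$ has a compactly supported density of bounded variation, then
\[
|\E\Phi_n-\langle\Phi\rangle|\le C_\kappa(n+1)^{-\beta}\log(n+2).
\]

(c) There is $\chi\ge\log(\kappa/2)$ such that
$n^{-1}\log|dx_n/dx_0|\to\chi$ for almost every $x_0$.

Property (a) determines the law of the process uniquely.
\end{Theorem}

\begin{proof}
Call $I=(0,1)$, $H=0$ the reference state, and let $\Phi_n^0$ refer to its
trajectory. Consider this state or a state given by \eqref{res}, and refine it by
sampling from the $\rho_J$. Since $\sum_{i\ge j}|q_i|=O(j^{-\alpha})$, we have
$|H_j^{P_k}|\le C_\kappa(j+1)^{-\beta}$ for all $k$. Theorem~\ref{T2} with
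$s=\beta$ gives
\[
|\E(\Phi_{k+n}|\cF_k)-\E\Phi_n^0|\le C_\kappa Z_k^{1/2}\ell_\beta(n).
\]
Apply this to the reference state itself and use \eqref{Zb}. It follows that
$\E\Phi_n^0$ is a Cauchy sequence. If $\langle\Phi\rangle$ is its limit, then
\be\label{relax}
|\E(\Phi_{k+n}|\cF_k)-\langle\Phi\rangle|\le C_\kappa Z_k^{1/2}\ell_\beta(n).
\ee
Bounded Lipschitz functions are observables. So the finite-dimensional
distributions of the shifted reference trajectory converge, and their limits
define a stationary process $x^*$. For the reference state, the density of $x_n$
is at most $\E Z_n\le2$, and this bound passes to the limit. Hence $x^*$ almost
surely avoids the break points, and
$\langle\Phi\rangle=\E\Phi(x_0^*,\dots,x_l^*)$ for all observables. Equation
\eqref{stat} follows by truncating the sum in \eqref{state} and passing to the
limit, since $q$ is summable.

A density as in (b) is, by sampling from it, a mixture of uniform densities with
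$\E Z_0<\infty$. Thus \eqref{relax} with $k=0$ proves (b).

By Lemma~\ref{L2}, $\Phi_n$ differs by at most $C_\kappa2^{-j}$ from an
$\cF_{n+j}$-measurable variable. Conditioning at the time
$n+\lfloor k/2\rfloor$ and using \eqref{relax}, we get, for the same densities,
\be\label{cov0}
\big|\E(\Phi_n-\langle\Phi\rangle)(\Phi_{n+k}-\langle\Phi\rangle)\big|
\le C_\kappa\ell_\beta(k).
\ee
So the mean square error of the time average is $O(N^{-\gamma})$ for some
$\gamma>0$. The Borel--Cantelli lemma gives almost sure convergence along
$N=i^{p}$ for an integer $p>1/\gamma$. Boundedness of $\Phi$ extends it to all
$N$. Taking the uniform density on each unit interval proves (a).

Outside a countable set of initial values,
\[
\log|dx_n/dx_0|=\sum_{k<n}\log|\eta_1^{(k)}+\kappa g'(x_k)| ,
\]
and each term is at least $\log(\kappa/2)$. Replace $\eta^{(k)}$ by the result of
the last $l$ steps of \eqref{slope}, started from zero. Then the $k$th term
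becomes an observable of $x_{k-l},\dots,x_k$. By \eqref{Lam}, the error is at
most $C2^{-l}$. Applying (a) and letting $l\to\infty$ proves (c).
\end{proof}

Let us consider the fluctuations. The stationary correlations satisfy a better
bound than \eqref{cov0}.

\begin{Theorem}\label{T4}
Under the conditions of Theorem~\ref{T3}, let $\varphi$ and $\psi$ be observables
of one variable.

(a) For $k\ge0$,
\[
|\Cov(\varphi(x_0^*),\psi(x_k^*))|\le C_\kappa(k+1)^{-1-\alpha}\log(k+2).
\]

(b) Put $\sigma^2(\varphi)=\sum_{k\in\mathbb Z}\Cov(\varphi(x_0^*),\varphi(x_k^*))$.
Then, in distribution,
\[
\frac1{\sqrt N}\sum_{n<N}\big(\varphi(x_n^*)-\langle\varphi\rangle\big)
\longrightarrow{\cal N}(0,\sigma^2(\varphi)).
\]

(c) If $\beta>1/2$, the same limit holds with the solution $x_n$ of \eqref{map}
in place of $x_n^*$, for every absolutely continuous distribution of $x_0$.

(d) If $\varphi$ is fixed and has period one, then
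$\sigma^2(\varphi)\to\int_0^1\varphi^2-(\int_0^1\varphi)^2$ as $\kappa\to\infty$.
\end{Theorem}

\begin{proof}
We work with the reference trajectory. Put $\ell=\ell_{1+\alpha}$ and
$\Pi_t=\E(\cdot|\cF_t)-\E(\cdot|\cF_{t-1})$ for $t\ge1$. Let us show that
\be\label{proj}
\|\Pi_t\varphi(x_n)\|_2\le C_\kappa\ell(|n-t|),
\ee
with a constant independent of $\kappa$ if $\varphi$ is periodic. For $n<t$, this
follows from Lemma~\ref{L2}. For $n\ge t$, let $P$ and $\tilde P$ be two
conditionally independent refinements of $P_{t-1}$. On $P_{t-1}$, the oscillation
of $g(x_{t-1-i})$ is at most $C2^{-i}$. Hence
\[
|H_j^P-H_j^{\tilde P}|\le C\kappa\sum_{i\ge0}\omega_{j+i}2^{-i}\le C\kappa\omega_j .
\]
By Theorem~\ref{T2} with $s=1+\alpha$, the expectations of $\varphi(x_n)$ on $P$
and on $\tilde P$ differ by at most
$C_\kappa(Z(P)+Z(\tilde P))^{1/2}\ell(n-t)$. For periodic $\varphi$, the first
estimate of that theorem removes the dependence on $\kappa$. Averaging over
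$\tilde P$ and using \eqref{Zb} proves \eqref{proj}.

(a) We have $\varphi(x_n)-\E\varphi(x_n)=\sum_t\Pi_t\varphi(x_n)$, and different
projections are orthogonal. Thus
\be\label{cov1}
|\Cov(\varphi(x_n),\psi(x_{n+k}))|
\le C_\kappa\sum_t\ell(|n-t|)\,\ell(|n+k-t|)\le C_\kappa\ell(k).
\ee
Letting $n\to\infty$ proves (a).

(b) Fix a block length $B$, and put
\[
S_i=\sum_{iB\le n<(i+1)B}\varphi(x_n),\qquad
M_i=\sum_{iB<t\le(i+1)B}\Pi_tS_i .
\]
The $M_i$ are martingale differences bounded by $C_\kappa B$. The sum of
$S_i-\E S_i-M_i$ over $k$ consecutive blocks consists of the terms
$\Pi_t\varphi(x_n)$ for which $t$ is outside the range $(iB,(i+1)B]$ assigned to
the block of $n$. By orthogonality, \eqref{proj} and summability of $\ell$, its
squared $L^2$ norm is at most
\be\label{rem}
C_\kappa\,k\sum_{j=0}^{B}\sum_{p\ge j}\ell(p)=k\cdot o(B),\qquad B\to\infty .
\ee

Next, $\E(M_i^2|\cF_{iB})$ differs from the conditional variance of $S_i$ by
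$O(1)$ in $L^1$. Indeed, the projections with $t>(i+1)B$ are exponentially small
in $t-(i+1)B$. As in \eqref{cov1}, the conditional covariance of $\varphi(x_n)$
and $\varphi(x_{n+k})$ given $\cF_{iB}$ has $L^1$ norm at most
$C_\kappa\ell(k)$. For fixed $k$, by \eqref{relax}, it tends in $L^1$ to the
stationary covariance as $n-iB\to\infty$, uniformly in $i$. Therefore
\[
\sup_i\E\big|\E(M_i^2|\cF_{iB})-B\sigma^2(\varphi)\big|=o(B).
\]
For fixed real $y$, Taylor's formula now gives
\[
\E\Big|\E\big(e^{\mathrm iyM_i/\sqrt N}\big|\cF_{iB}\big)
-e^{-y^2B\sigma^2(\varphi)/(2N)}\Big|\le\frac{o(B)}N+O_B(N^{-3/2}).
\]
Apply this estimate successively to $\lfloor N/B\rfloor$ blocks, and use
\eqref{rem}. Let first $N\to\infty$, and then $B\to\infty$. We find that the
centered sum of $N$ consecutive terms, divided by $\sqrt N$, is asymptotically
${\cal N}(0,\sigma^2(\varphi))$. All the estimates are uniform in the position of
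the first block. Moving that block to infinity proves (b).

(c) If $\beta>1/2$, then $\sum_{n<N}\ell_\beta(n)=o(\sqrt N)$. For $x_0$ uniform
on an interval that contains no integer, Theorem~\ref{T2} couples the solution to
the reference trajectory so that the two sums differ by $o(\sqrt N)$ in $L^1$. By
\eqref{relax}, the mean of the reference sum is
$N\langle\varphi\rangle+o(\sqrt N)$. So the result just proved for the reference
trajectory gives (c) for such $x_0$. Finite mixtures of these densities are dense
in $L^1$ among all densities.

(d) By \eqref{growth} and \eqref{Zb}, the piece $P_n$ is full with probability
$1-O(1/\kappa)$. On a full piece, $\theta_n$ is uniform, and $\varphi(x_{n-k})$
oscillates by $O(1/\kappa)$ for $k\ge1$. Hence the stationary covariance is
$O(1/\kappa)$ at every nonzero lag, and it is
$\int_0^1\varphi^2-(\int_0^1\varphi)^2+O(1/\kappa)$ at lag zero. For periodic
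$\varphi$, the bound \eqref{cov1} is uniform in $\kappa$. Dominated convergence
completes the proof.
\end{proof}

\section{Examples of Non-Locality and Sharpness of the Rates}

\begin{Example}\rm
For the Caputo derivative of order $\alpha\in(0,1)\cup(1,2)$, we have
$u_j=(j+1)^{\alpha-1}$. Theorem~\ref{T1} applies with $m=\lceil\alpha\rceil$ and
$\beta=\alpha-m+1$.
\end{Example}

\begin{Example}\rm
The two-term Sonin kernel
$\mu(t)=t^{\beta-1}/\Gamma(\beta)+t^{\gamma-1}/\Gamma(\gamma)$, where
$0<\gamma<\beta<1$, satisfies Theorem~\ref{T1} with the exponent $\beta$. The
Sonin associate of the tempered kernel $t^{\gamma-1}e^{-bt}/\Gamma(\gamma)$, where
$b>0$ and $0<\gamma<1$, is
\[
\mu(t)=b^\gamma+\frac{\gamma}{\Gamma(1-\gamma)}
\int_t^\infty\tau^{-\gamma-1}e^{-b\tau}d\tau .
\]
It satisfies Theorem~\ref{T1} with $\beta=1$.
\end{Example}

\begin{Example}\rm
The kernel $U(z)=(1-z)^{-\alpha}$ of fractional difference maps is admissible for
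$\alpha\in(0,1)\cup(1,2)$ and $0<c<2^\alpha$. The proof of Theorem~\ref{T1}
applies, since the coefficients of $(1-z)^{-\beta}$ are the moments of a beta
distribution.
\end{Example}

\begin{Example}\rm
Let $g(x)=\{x\}$ be the fractional part, and let $c=1$. For $u_j\equiv1$ and
$v=0$, the variable $\xi=x/\kappa$ obeys the R\'enyi map
$\xi_{n+1}=\{\kappa\xi_n\}$. For the kernels above, \eqref{map} is its general
fractional analogue. The choice $g(x)=\operatorname{dist}(x,\mathbb Z)$ gives
continuous zigzag maps with memory.
\end{Example}

Let us show that the exponents in Theorems~\ref{T3} and \ref{T4} cannot be
improved.

\begin{Theorem}\label{T5}
Let $u_j=(j+1)^{\alpha-1}$ with $0<\alpha<1$, let $v=0$ and $0<c<1/U(-1)$, and let
$\kappa$ be large. Put $\bar x=\E x_0^*$.

(a) If $x_0$ has a compactly supported density of bounded variation, then
\be\label{sharp}
\frac1{N^{1-\alpha}}\sum_{n<N}F(x_n)\longrightarrow
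\frac{\sin\pi\alpha}{\pi(1-\alpha)}\,(\bar x-x_0)\qquad\text{in }L^2 .
\ee
Consequently, $\langle F\rangle=0$, and $\E F(x_n)$ is not $o(n^{-\alpha})$ if
$\E x_0\neq\bar x$. For $\alpha\le1/2$, the conclusion of Theorem~\ref{T4}(c)
fails for $\varphi=F$.

(b) At least one of the sequences $\Cov(x_0^*,x_n^*)$ and
$\Cov(x_0^*,F(x_n^*))$ is not $o(n^{-1-\alpha})$.
\end{Theorem}

\begin{proof}
We use the sequences $p_j$ and $\nu_j$ from the proof of Theorem~\ref{T1}. They
are monotone, and $U(z)\sim\Gamma(\alpha)(1-z)^{-\alpha}$ as $z\to1-$. Karamata's
Tauberian theorem and the monotone density theorem \cite[Section 1.7]{BGT} give
\[
\nu_j\sim\frac{\sin\pi\alpha}{\pi}\,j^{-\alpha},\qquad
p_j\sim\frac{\alpha\sin\pi\alpha}{\pi}\,j^{-1-\alpha}.
\]

(a) Inversion of \eqref{map} gives the exact identity
\[
\sum_{n<N}F(x_n)=\sum_{j=0}^N\nu_j(x_{N-j}-x_0)
=(\bar x-x_0)\sum_{j=0}^N\nu_j+\sum_{j=0}^N\nu_j(x_{N-j}-\bar x).
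\]
By \eqref{cov0}, the mean square of the last sum is at most
$C_\kappa\sum_{j,k\le N}\nu_j\nu_k\ell_\alpha(|j-k|)$. This is
$o((\sum_{j\le N}\nu_j)^2)$, because $\nu_j\le1$, $\sum\nu_j=\infty$ and
$\ell_\alpha(k)\to0$. This proves \eqref{sharp}. Taking expectations and using
Theorem~\ref{T3}(b) gives the assertions about $\langle F\rangle$ and
$\E F(x_n)$. For $\alpha<1/2$, the sums divided by $\sqrt N$ are not tight. For
$\alpha=1/2$, their limit has a compactly supported density, so it is not normal.

(b) Put $R_k=\Cov(x_0^*,x_k^*)$. By \eqref{stat} and $Q(1)=1/c$, we have
$\sum_{k\in\mathbb Z}R_k=(\kappa/c)^2\sigma^2(g)$. This number is positive for
large $\kappa$ by Theorem~\ref{T4}(d). Convolution of \eqref{stat} with $a$ gives
$F(x_n^*)=x_{n+1}^*-\sum_{j\ge1}p_jx^*_{n+1-j}$, so that
\[
\Cov(x_0^*,F(x_n^*))=R_{n+1}-\sum_{j\ge1}p_jR_{n+1-j}.
\]
Suppose that $R_n=o(n^{-1-\alpha})$. Then $R_{n+1}$ and the terms with
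$|n+1-j|>n/2$ contribute $o(n^{-1-\alpha})$. By dominated convergence, the sum of
the other terms is asymptotic to $p_n\sum_kR_k$. Hence the left side has the exact
order $n^{-1-\alpha}$.
\end{proof}

\section{Conclusion}

In this work, the general nonlocal maps of \cite{Tarasov} are solved in the
statistical sense for damped, strongly expanding kicks. For every admissible
kernel, almost all solutions are chaotic and have the same time averages. The
kernel sets two different rates: one for forgetting the initial value, and a
faster one for the decay of stationary correlations. For power-law kernels of
order $\alpha<1/2$, formula \eqref{sharp} shows that the trace of the initial
value in the accumulated kick is larger than the chaotic fluctuations.

The results have the following limits. The amplitude $\kappa$ must be large, and
we have not computed $\kappa_0$. The derivative of $g$ must stay away from zero,
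so the logistic and standard maps are not covered. Admissibility is verified for
the orders $m=1$ and $m=2$ with positive damping. We do not know whether the
logarithmic factors in the two rates can be removed.

\begin{thebibliography}{99}
\small
\bibitem{Tarasov} V.E. Tarasov, General fractional dynamics, Mathematics 9 (2021)
1464; arXiv:2510.17806.
\bibitem{Kochubei} A.N. Kochubei, General fractional calculus, evolution
equations, and renewal processes, Integral Equations Operator Theory 71 (2011)
583--600.
\bibitem{Luchko} Yu. Luchko, General fractional integrals and derivatives of
arbitrary order, Symmetry 13 (2021) 755.
\bibitem{TZ} V.E. Tarasov, G.M. Zaslavsky, Fractional equations of kicked systems
and discrete maps, J. Phys. A 41 (2008) 435101.
\bibitem{EdCycles} M. Edelman, Cycles in asymptotically stable and chaotic
fractional maps, Nonlinear Dynamics 104 (2021) 2829--2841.
\bibitem{EH} M. Edelman, A.B. Helman, Asymptotic cycles in fractional maps of
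arbitrary positive orders, arXiv:2111.12777.
\bibitem{EdStab} M. Edelman, Stability of fixed points in generalized fractional
maps of the orders $0<\alpha<1$, arXiv:2209.01719.
\bibitem{BG} S. Bhalekar, P.M. Gade, Fractional order periodic maps: stability
analysis and application to the periodic-2 limit cycles in the nonlinear systems,
arXiv:2304.08208.
\bibitem{CB} J. Chevala, S. Bhalekar, Stability regions and bifurcations for
higher-order fractional difference equations, arXiv:2603.23090.
\bibitem{EHS} M. Edelman, A.B. Helman, R. Smidtaite, Bifurcations and transition
to chaos in generalized fractional maps of the orders $0<\alpha<1$,
arXiv:2303.02501.
\bibitem{EdReview} M. Edelman, On fractional generalizations of the logistic map
and their applications, arXiv:2503.13256.
\bibitem{WB} G.-C. Wu, D. Baleanu, Jacobian matrix algorithm for Lyapunov
exponents of the discrete fractional maps, Commun. Nonlinear Sci. Numer. Simul.
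22 (2015) 95--100.
\bibitem{Gora1} P. G\'ora, A. Boyarsky, Z. Li, H. Proppe, Statistical and
deterministic dynamics of maps with memory, arXiv:1604.06991.
\bibitem{Gora2} P. G\'ora, A. Boyarsky, Z. Li, Singular SRB measures for a non
1--1 map of the unit square, arXiv:1607.01658.
\bibitem{DW} P. Doukhan, O. Wintenberger, Weakly dependent chains with infinite
memory, Stochastic Process. Appl. 118 (2008) 1997--2013.
\bibitem{LY} A. Lasota, J.A. Yorke, On the existence of invariant measures for
piecewise monotonic transformations, Trans. Amer. Math. Soc. 186 (1973) 481--488.
\bibitem{Young} L.-S. Young, Recurrence times and rates of mixing, Israel J.
Math. 110 (1999) 153--188.
\bibitem{CD} N. Chernov, D. Dolgopyat, Brownian Brownian motion I, Mem. Amer.
Math. Soc. 198 (2009), no. 927.
\bibitem{BFG} X. Bressaud, R. Fern\'andez, A. Galves, Decay of correlations for
non-H\"olderian dynamics. A coupling approach, Electron. J. Probab. 4 (1999),
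no. 3.
\bibitem{Hannan} E.J. Hannan, Central limit theorems for time series regression,
Z. Wahrsch. Verw. Gebiete 26 (1973) 157--170.
\bibitem{Kaluza} Th. Kaluza, \"Uber die Koeffizienten reziproker Potenzreihen,
Math. Z. 28 (1928) 161--170.
\bibitem{LiLiu} L. Li, J.-G. Liu, A note on deconvolution with completely
monotone sequences and discrete fractional calculus, Quart. Appl. Math. 76 (2018)
189--198.
\bibitem{BGT} N.H. Bingham, C.M. Goldie, J.L. Teugels, Regular Variation,
Cambridge University Press, 1987.
\end{thebibliography}

\end{document}
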